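# The McKinsey Logic is Tower-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** The McKinsey logic KM extends the basic modal logic K by the axiom $\Box\Diamond p\to\Diamond\Box p$. Fine proved in 1975 that KM is decidable, using normal forms of non-elementary size. We determine its complexity: KM is TOWER-complete, already for formulae in one propositional variable. Hence it has no elementary decision procedure, and no elementary bound on the size of countermodels or proofs. We view KM within the graded framework of Dorsch, Milius and Schröder, in which theories are stratified by depth. The McKinsey axiom has uniform depth 2. We show that it can therefore test, at each depth, the unsatisfiability of a set of clauses over the worlds two levels further down. A one-step separation theorem then turns these tests into counters of non-elementary length. The same classification holds for every logic axiomatized by one of the McKinsey–Lemmon axioms.

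## 1 Introduction

The familiar normal modal logics, such as K, T, K4, S4 and S5, have satisfiability problems that are complete for NP or for PSPACE [4, 13]. One textbook system is missing from this classification, namely the *McKinsey logic*
$$\mathrm{KM}=\mathrm K\oplus(\Box\Diamond p\to\Diamond\Box p).$$
It is the standard example of a logic that resists the usual methods. Its frames are not first-order definable [2, 8], and it is neither canonical [9] nor compact [19]. Fine [6] nevertheless showed that KM has the finite model property and is decidable. His models grow by one exponential with each level of modal depth. To our knowledge, it has remained open whether this growth can be avoided, and no lower bound was known beyond the PSPACE-hardness given by Ladner's method.

The feature that Fine exploits is that all occurrences of $p$ in the axiom lie under the same number of modalities. Axioms of this kind are the subject of *graded theories* [14]. Dorsch, Milius and Schröder [5] use graded theories to treat process equivalences uniformly. Their main theorem reduces the expressiveness of a logic to two local conditions: the logic separates behaviours at depth 0, and separation survives a single step.

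We view KM as a graded theory. A classical instance of expressiveness explains the upper bound, since it shows that the variable of the McKinsey axiom ranges over *all* sets of behaviours of a given depth. For the lower bound, we turn this quantifier into a means of computation and argue by induction, using a new notion of separation. Specifically,

- we show that KM expresses *graded specifications*, in which a node may exist only if its children form an unsatisfiable set of clauses over its grandchildren;
- we compile into such specifications a small programming language that repeatedly creates new objects as minimal solutions of Horn conditions;
- we prove a one-step separation theorem for this language, and derive our main result, that KM is TOWER-complete even over one variable.

Thus the non-elementary growth in Fine's construction is unavoidable. All proofs are given in the appendix.

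**Related Work** The upper bound is due to Fine [6], whose normal forms were later treated algebraically by Ghilardi [7]. We include a short proof for completeness. The reading of the McKinsey axiom in terms of colourings is known; Goldblatt and Hodkinson [10] use it to study the canonicity of the McKinsey–Lemmon axioms. For axioms of uniform depth 1, Schröder and Pattinson [17] give general PSPACE bounds under a tractability condition. Our result shows how sharply this changes at depth 2.

Modal logics of very high complexity can be obtained from axioms designed for the purpose [4]. Non-elementary lower bounds are also known for product logics [11] and for logics with propositional quantifiers over trees [1]. Like these results, ours uses nested counters in the manner of Stockmeyer [18]. The new difficulty is that the quantifier implicit in KM cannot be negated, and that the condition it imposes is preserved when successors are added. It thus offers no direct way to say that a counter has only one value. To manage with one variable, we use the standard device of recognizing worlds by attached chains (see e.g. [12, 15]).

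## 2 Preliminaries: Modal Logic

We assume the basic theory of normal modal logics and canonical models [3]. A formula is *KM-consistent* if its negation is not in KM. Over K, the McKinsey axiom is equivalent to
$$\Diamond(\Box p\lor\Box\neg p).\tag{M}$$
In particular, $\Diamond\top\in\mathrm{KM}$.

A *colouring* of a set is a map from it into $\{0,1\}$. Given a colouring of a Kripke frame, a world is *monochrome* if all its successors have the same colour. A frame validates (M) iff, under every colouring, every world has a monochrome successor. We call such frames *McKinsey frames*. The condition holds trivially at a world that has a successor with exactly one successor, but it can also hold for combinatorial reasons.

**Example 2.1.** Let $\alpha_1,\alpha_2,\alpha_3$ be satisfiable and pairwise exclusive propositional formulae. Then $\Box\bigvee_{i<j}(\Diamond\alpha_i\land\Diamond\alpha_j)$ is KM-consistent. Indeed, take worlds $x_i\models\alpha_i$ that see only themselves, worlds $y_{ij}$ that see $x_i$ and $x_j$, and a root that sees the $y_{ij}$. This is a McKinsey frame because a triangle is not 2-colourable. If the disjunct for $(i,j)=(2,3)$ is dropped, the formula contradicts the instance $p:=\alpha_1$ of (M).

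Put $\mathrm{tower}(0)=1$ and $\mathrm{tower}(k+1)=2^{\mathrm{tower}(k)}$. The class TOWER consists of the problems decidable in time, equivalently space, $\mathrm{tower}(e(n))$ for some elementary function $e$. Completeness refers to elementary many-one reductions [16]. The class is closed under complement, and no TOWER-hard problem is elementary.

## 3 The McKinsey Axiom as a Graded Theory

Assign depth 0 to the Boolean operations and depth 1 to the modalities. The equations of modal algebras then have uniform depth at most 1, and $\Diamond(\Box x\lor\Box\neg x)=\top$ has uniform depth 2. So KM is a graded theory in the sense of [5, 14], although this presentation is not depth-1. Accordingly, each level of its models can be built from the two preceding levels.

Fix a finite set $\mathrm{At}$ of variables, and let $GX=\mathcal P(\mathrm{At})\times\mathcal P_+(X)$, where $\mathcal P_+$ denotes non-empty subsets. Serial Kripke models are $G$-coalgebras. The *depth-$n$ behaviour* $b_n(w)\in G^n1$ of a world $w$, where $1=\{\star\}$, is given by
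$$b_0(w)=\star,\qquad b_{n+1}(w)=\bigl(\{p\in \mathrm{At}\mid w\models p\},\ \{b_n(w')\mid w'\text{ a successor of }w\}\bigr).$$
The following classical fact expresses invariance and expressiveness [5] for the graded monad $(G^n)_{n<\omega}$.

**Lemma 3.1.** *Over serial models, the truth of a formula over $\mathrm{At}$ of modal depth less than $n$ depends only on $b_n$. Conversely, for each $Y\subseteq G^n1$ there is a formula $\chi_Y$ that holds at $w$ iff $b_n(w)\in Y$.*

**Definition 3.2 (McKinsey behaviours).** Put $B_0=1$ and $B_1=G1$. Let $B_{n+2}$ consist of those $(v,Z)\in GB_{n+1}$ such that for every $Y\subseteq B_n$ there is $(v',Z')\in Z$ with $Z'\subseteq Y$ or $Z'\cap Y=\emptyset$. The model $\mathfrak B_n$ is the disjoint union of $B_0,\dots,B_n$, where $(v,Z)$ has valuation $v$ and successor set $Z$, and $\star$ has empty valuation and sees only itself.

**Theorem 3.3 (Fine [6]).** *The model $\mathfrak B_n$ is based on a finite McKinsey frame. A formula over $\mathrm{At}$ of modal depth less than $n$ is KM-consistent iff it holds somewhere in $\mathfrak B_n$. Consequently, KM is in TOWER.*

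## 4 Graded Specifications

The McKinsey condition is symmetric in the two colours and quantifies over the colours of all worlds. For the lower bound we need a variant that distinguishes the colours and fixes some of them in advance.

**Definition 4.1 (Graded specifications).** A *graded specification* is a finite set of *kinds*. Each kind $\kappa$ has a depth $n\ge0$ and a set $\mathrm{ch}(\kappa)$ of kinds of depth $n-1$. Each kind is either *plain* or *tested*. A tested kind $\kappa$ has depth $n\geq2$ and comes with

- a *sign* $s_\kappa(\lambda)\in\{0,1\}$ for each $\lambda\in\mathrm{ch}(\kappa)$, and
- a partial map that *pins* some kinds of depth $n-2$ to colours.

A *realization* is a finite set of *nodes*, each having a kind $\kappa$ and a set of *children*, which are nodes with kinds in $\mathrm{ch}(\kappa)$, subject to two conditions.

1. A node of a plain kind $\kappa$ has a child of every kind in $\mathrm{ch}(\kappa)$.
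2. Let $z$ have a tested kind $\kappa$. Then every colouring of the nodes that respects the pins of $\kappa$ *violates* some child of $z$. Here, a child of kind $\lambda$ is violated if all of its own children have colour $s_\kappa(\lambda)$.

A kind is *realizable* if some realization has a node of that kind.

Children of sign 0 thus act as positive clauses and children of sign 1 as negative clauses. Condition 2 says that these clauses are jointly unsatisfiable.

**Theorem 4.2.** *Given a graded specification and a kind $\kappa_*$, one can compute in polynomial time a formula in one variable that is KM-consistent iff $\kappa_*$ is realizable.*

## 5 Programs over Minimal Sets

A graded specification only relates nodes of neighbouring depths. We next introduce a language without this restriction, in which every object remains accessible once it has been created.

**Definition 5.1 (Structures and paths).** A *structure* consists of finitely many disjoint finite sets, its *sorts*, and finitely many *fields*. Elements of sorts are *objects*; a sort may be empty. Each field $f$ belongs to exactly one sort $A$ and assigns to each $a\in A$ a set $f(a)$ of objects. It is *single-valued* if all these sets are singletons.

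A *path* from $A$ is a sequence $\pi=f_1\cdots f_r$ of fields, $r\ge0$, such that $f_1$ belongs to $A$ and the values of $f_i$ are subsets of the sort to which $f_{i+1}$ belongs. It is single-valued if all $f_i$ are. We write $\pi(a)$ for the set of objects reached from $a$ along $\pi$. For a set $\Pi$ of paths we put $\Pi(a)=\bigcup_{\pi\in\Pi}\pi(a)$.

**Definition 5.2 (Tests and programs).** We use *predicates*, interpreted as sets of objects, and *flags*, interpreted as truth values. An *atom* for a sort $A$ is a flag or an expression $[\pi]P$, where $\pi$ is a path from $A$ and $P$ is a predicate. The latter holds at $a\in A$ if $\pi(a)\subseteq P$. We write just $P$ if $\pi$ is empty.

A *rule* has the form
$$A:\quad \alpha_1\land\dots\land\alpha_m\Rightarrow\beta\qquad(m\geq 0),$$
with atoms for $A$, where the path in $\beta$, if any, is single-valued. It requires $\beta$ to hold at every $a\in A$ at which all $\alpha_i$ hold.

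A *test* is a finite set of rules together with *input* predicates $f_1,\dots,f_r$ and a flag $\mathsf{ok}$. It *accepts* a tuple $(X_1,\dots,X_r)$ of sets of objects if $\mathsf{ok}$ holds in the least interpretation that satisfies the rules and has $f_i\supseteq X_i$ for all $i$. *Executing* the test adds a new sort to the structure. Its objects are the accepted tuples that are minimal under componentwise inclusion. Its fields, again called $f_1,\dots,f_r$, return their components.

A *program* is a sequence of tests, executed in order, starting from the structure with the single sort $\{\star\}$ and no fields.

Fields of different sorts are distinct, even if we use the same name for them.

**Example 5.3 (Pairs).** Let $A,A'$ be sorts. The test with inputs $\mathsf{fst},\mathsf{snd}$, a flag $q$, and rules
$$A:\ \mathsf{fst}\Rightarrow q\qquad\qquad A':\ \mathsf{snd}\land q\Rightarrow\mathsf{ok}$$
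accepts $(X,X')$ iff $X$ meets $A$ and $X'$ meets $A'$. So it adds the sort $A\times A'$, with the projections as single-valued fields. Similarly, given single-valued paths $\pi,\pi'$ from $A,A'$, the rules
$$A:\ \mathsf{fst}\Rightarrow[\pi]P\qquad\qquad A':\ \mathsf{snd}\land[\pi']P\Rightarrow\mathsf{ok}$$
add the *pullback* $\{(a,a')\mid\pi(a)=\pi'(a')\}$.

**Theorem 5.4.** *Given a program, one can compute in polynomial time a graded specification and a kind that is realizable iff the last sort created by the program is non-empty.*

The proof carries each object upwards one depth at a time, along with a node that records its fields. Realizations may contain nodes with superfluous children. This does no harm, because additional children only make a clause harder to violate.

## 6 Separation and Hardness

A set of objects is *definable* if it is the value of a predicate in the least interpretation satisfying some finite set of rules, with no inputs. It remains definable when the program is extended, and later tests can use it by including its defining rules. We say that a set *can be defined* if it becomes definable after further tests are appended. All our constructions are effective. Their *cost* is the number of symbols in the rules they introduce. Copying defining rules into later tests at most squares the total size.

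**Definition 6.1 (Lines and separation).**

1. A *line* of length $N\ge1$ is a sort $D$, identified with $\{1,\dots,N\}$, together with the sort $D\times D$ and definitions of the sets $\mathsf{First}=\{1\}$, $\mathsf{Last}=\{N\}$ and $\mathsf{Succ}=\{(i,i+1)\mid i<N\}$.
2. A sort $D$ is *separated* if, in every extension of the program, for every sort $A$ and every finite set $\Pi$ of paths from $A$ into $D$, the set
$$\{a\in A\mid \Pi(a)\text{ has at most one element}\}$$
can be defined. We refer to one such construction as a *call* to $D$.

Separation supplies what a single test lacks. Acceptance is monotone in the inputs, so a test cannot reject an input for containing two elements of $D$. If $D$ is separated, such inputs can be identified afterwards. As in [5], the base case is immediate: $\{\star\}$ is a separated line. The substance lies in the step.

**Theorem 6.2 (One-step separation).** *Let $D$ be a separated line of length $N$, and let $\Gamma$ be a fixed non-empty finite alphabet. Then one test adds a sort $W$, identified with the set $\Gamma^N$ of words, with the following properties.*

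1. *$W$ is separated. A call to $W$ with path set $\Pi$ consists of $|\Gamma|+2$ calls to $D$ and further constructions of cost linear in the size of $\Pi$.*
2. *Given a finite automaton over $\Gamma$ or $\Gamma\times\Gamma$, the subset of $W$ or $W\times W$ that it accepts can be defined. This takes a bounded number of calls to $D$ and further constructions of cost linear in the size of the automaton.*

*All these calls to $D$ have path sets of bounded size.*

Binary incrementation is recognized by a finite automaton. A separated line of length $N$ therefore yields a separated line of length $2^N$. Iterating, we obtain our main result.

**Theorem 6.3 (Complexity of KM).** *Derivability and consistency in KM are TOWER-complete, even for formulae in one variable.*

One variable is optimal: since $\Diamond\top\in\mathrm{KM}$, variable-free formulae can be evaluated to $\top$ or $\bot$ in polynomial time.

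**Corollary 6.4.** *No elementary function of the length of a formula bounds the size of a smallest McKinsey frame satisfying it, when there is one. Likewise, no elementary function bounds the length of shortest derivations in KM.*

The argument does not depend on there being just two colours. For $m\ge1$, let $\mathrm{KM}_m$ be the extension of K by the *McKinsey–Lemmon axiom* $\Diamond\bigwedge_{i=1}^m(\Box p_i\lor\Box\neg p_i)$; see [10].

**Theorem 6.5.** *For every $m\geq1$, the logic $\mathrm{KM}_m$ is TOWER-complete, even for formulae in one variable.*

## 7 Conclusion and Future Work

We have shown that the McKinsey logic and each of the logics $\mathrm{KM}_m$ are TOWER-complete. Uniformity of depth accounts for both bounds. It allows models to be built level by level, and it allows an independent test to be installed at every level.

Our reduction spends modal depth exponential in $k$ on a tower of height $k$, so the exact complexity of the fragments of bounded modal depth remains to be determined. It would also be interesting to find conditions under which a graded theory of depth 2 has an elementary decision problem.

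## A Omitted Proofs and Details

### A.1 Details for Section 3

*Proof of Lemma 3.1.* The first claim follows by induction on formulae. For the second, we use induction on $n$, the case $n=0$ being trivial. Distinct elements $(v,Z)$ and $(v',Z')$ of $G^{n+1}1$ are separated by a variable if $v\ne v'$. Otherwise they are separated by $\Diamond\chi_{\{z\}}$ for any $z$ in the symmetric difference of $Z$ and $Z'$. As $G^{n+1}1$ is finite, Boolean combinations of these formulae define all its subsets. ∎

*Proof of Theorem 3.3.* The worlds in $B_0$ and $B_1$ see $\star$, which has one successor. At all other worlds the McKinsey condition holds by Definition 3.2. Hence every formula satisfied in $\mathfrak B_n$ is consistent.

Conversely, a consistent formula holds at some world of the canonical model of KM. This model is serial and satisfies all substitution instances of (M). We show by induction on $n$ that $b_n(w)\in B_n$ for all its worlds $w$. The cases $n\le1$ are trivial. Let $b_{n+2}(w)=(v,Z)$, so that $Z\subseteq B_{n+1}$ by induction. For $Y\subseteq B_n$ we have $w\models\Diamond(\Box\chi_Y\lor\Box\neg\chi_Y)$, and the depth-$(n+1)$ behaviour of a witnessing successor is an element of $Z$ as required in Definition 3.2.

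In $\mathfrak B_n$, every $x\in B_i$ satisfies $b_i(x)=x$, by induction on $i$. By Lemma 3.1, the world $b_n(w)$ of $\mathfrak B_n$ therefore satisfies the same formulae over $\mathrm{At}$ of modal depth less than $n$ as $w$.

Finally, $|B_{i+1}|\le2^{|\mathrm{At}|+|B_i|}$. So for a formula $\varphi$, the relevant model can be constructed and checked in time $\mathrm{tower}(O(|\varphi|))$. ∎

### A.2 Proof of Theorem 4.2

Number the pairs $(\kappa,c)$, for kinds $\kappa$ and $c\in\{0,1\}$, by distinct integers $j(\kappa,c)\in\{1,\dots,J\}$. We call the following formulae *labels*:
$$\mathsf{ref}_{\kappa,c}=\bigwedge_{0\le i<j(\kappa,c)}\Box^ip\ \land\ \Box^{j(\kappa,c)}\neg p,$$
$$\mathsf{hlp}_\kappa=\neg p\land\Diamond(\mathsf{ref}_{\kappa,0}\lor\mathsf{ref}_{\kappa,1}),\qquad \mathsf{nod}_\kappa=\Diamond\mathsf{hlp}_\kappa\land\Box\neg p.$$
For tested $\kappa$, let $C_{\kappa,c}$ be the disjunction of $\mathsf{ref}_{\kappa,c}$, all $\mathsf{nod}_\lambda$ such that $\kappa$ pins $\lambda$ to $c$, and all $\mathsf{hlp}_\lambda$ with $\lambda\in\mathrm{ch}(\kappa)$ and $s_\kappa(\lambda)=c$. Let $\mathit{Ax}$ be the conjunction of

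- **(a)** $\neg(\alpha\land\beta)$ for all distinct labels $\alpha,\beta$;
- **(b)** $\mathsf{nod}_\kappa\to\bigwedge_{\lambda\in\mathrm{ch}(\kappa)}\Diamond\mathsf{nod}_\lambda$ for plain $\kappa$;
- **(c)** $\mathsf{nod}_\kappa\to\Box\bigl(\bigvee_{\lambda\in\mathrm{ch}(\kappa)}\mathsf{nod}_\lambda\lor(\Diamond C_{\kappa,0}\land\Diamond C_{\kappa,1})\bigr)$ for tested $\kappa$.

Let $n$ be the depth of $\kappa_*$. We show that $\Phi=\mathsf{nod}_{\kappa_*}\land\bigwedge_{i=0}^n\Box^i\mathit{Ax}$ is as required.

**From models to realizations.** If $\Phi$ is consistent, then by Theorem 3.3 it holds at a world $w$ of a model on a finite McKinsey frame. For a kind $\kappa$ of depth $i\le n$, take as nodes of kind $\kappa$ the worlds that satisfy $\mathsf{nod}_\kappa$ and are reachable from $w$ in $n-i$ steps. By (a), kinds are unique. The children of such a node are its successors that satisfy $\mathsf{nod}_\lambda$ for some $\lambda\in\mathrm{ch}(\kappa)$. Then $w$ has kind $\kappa_*$, and (b) gives the condition on plain kinds.

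Let $z$ have a tested kind $\kappa$, and take a colouring of the nodes that respects the pins of $\kappa$. Extend it to the remaining worlds by giving colour 1 exactly to those that satisfy $C_{\kappa,1}$. By (a), every world two steps from $z$ that satisfies $C_{\kappa,c}$ then has colour $c$.

Now $z$ has a monochrome successor $y$. It cannot satisfy $\Diamond C_{\kappa,0}\land\Diamond C_{\kappa,1}$, so by (c) it is a child of $z$, say of kind $\lambda$. It has a successor satisfying $\mathsf{hlp}_\lambda$, and this successor has colour $s_\kappa(\lambda)$. Hence all children of $y$ have that colour, so $y$ is violated.

**From realizations to models.** Take a realization with a node of kind $\kappa_*$. We build a model whose worlds are the nodes, a chain $e_0,\dots,e_J$, and certain *helpers*. The only successor of $e_{j+1}$ is $e_j$, and $e_0$ sees only itself. The variable $p$ holds exactly at $e_1,\dots,e_J$. We write $e_{\kappa,c}$ for $e_{j(\kappa,c)}$.

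A node $z$ of kind $\kappa$ sees its children and its own helpers, which are defined by induction on depth.

- If $\kappa$ is plain, $z$ has one helper, which sees only $e_{\kappa,0}$.
- If $\kappa$ is tested, $z$ has one helper that sees exactly $e_{\kappa,0}$ and $e_{\kappa,1}$. In addition, let $x$ be a successor of a child $y$ of $z$. Call $x$ *bound to $c$* if it is a node whose kind $\kappa$ pins to $c$, or if it is a helper of $y$ and the kind of $y$ has sign $c$. For each such $x$, the node $z$ has a helper that sees exactly $x$ and $e_{\kappa,1-c}$.

Then $\mathsf{ref}_{\kappa,c}$ holds exactly at $e_{\kappa,c}$, so $\mathsf{hlp}_\kappa$ holds exactly at the helpers of nodes of kind $\kappa$. Since every helper sees a world satisfying $p$ and no node does, $\mathsf{nod}_\kappa$ holds exactly at the nodes of kind $\kappa$. Thus $\mathit{Ax}$ holds everywhere, and $\Phi$ is satisfied.

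It remains to check the McKinsey condition. Chain worlds, helpers and plain nodes all have a successor with exactly one successor. Let $z$ have a tested kind $\kappa$, and take a colouring under which no helper of $z$ is monochrome. Then $e_{\kappa,0}$ and $e_{\kappa,1}$ differ in colour, so by symmetry we may assume that $e_{\kappa,c}$ has colour $c$. It follows that every world bound to $c$ has colour $c$.

In particular, the pins of $\kappa$ are respected on the grandchildren of $z$, which are the only nodes whose colours matter in Definition 4.1(2). So some child $y$ of $z$, of kind $\lambda$ say, is violated. Its children and its helpers all have colour $s_\kappa(\lambda)$, so $y$ is monochrome. ∎

### A.3 Proof of Theorem 5.4

We first normalize the program, in four steps that each take polynomial time.

**1. Short paths.** We reduce to paths of length at most 1. A premise $[f\pi]P$ with $\pi$ non-empty is replaced by $[f]Q$, for a fresh predicate $Q$ with the rule $[\pi]P\Rightarrow Q$. A conclusion $[f\pi]P$ is replaced by $[f]Q$, with the rule $Q\Rightarrow[\pi]P$. In both cases the new rule is for the sort at which $\pi$ starts. Acceptance is unchanged.

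**2. Clauses.** Give every test an extra input $\mathsf{root}$, and let it accept only if in addition $\star\in\mathsf{root}$. Each created sort thereby acquires a field with constant value $\{\star\}$ and is otherwise unchanged. A flag $q$ can now be read as a predicate at $\star$. It is written $q$ in rules for $\{\star\}$ and $[\mathsf{root}]q$ in other rules.

A *clause scheme* for a sort $A$ is a finite list of *occurrences* $(\pi,L)$, where $\pi$ is a path from $A$ of length at most 1 and $L$ is a predicate or a negated predicate. Its instance at $a\in A$ is the disjunction of all $L(x)$ with $(\pi,L)$ in the list and $x\in\pi(a)$.

Every rule is a clause scheme. A premise $[\pi]P$ contributes $(\pi,\neg P)$, and the conclusion $[\pi]Q$ contributes $(\pi,Q)$, which is correct because its path is single-valued. Add the scheme $\neg\mathsf{ok}\lor\neg\mathsf{root}$ for $\{\star\}$. All instances are Horn clauses. Hence a tuple $(X_f)_f$ is accepted iff the instances, together with the unit clauses $f(x)$ for $x\in X_f$, are unsatisfiable.

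**3. Single use of fields.** Suppose that a field $f$ is the path of $m\ge2$ occurrences in the program. In the test that introduces $f$, replace the input $f$ by inputs $f^1,\dots,f^m$, and add the scheme $\neg f^1\lor\dots\lor\neg f^m\lor f$, with empty paths, for every earlier sort. The new test behaves like the old one on the intersection of the $m$ input sets. These sets therefore coincide in minimal accepted tuples, so we obtain the same sort with $m$ copies of the field $f$. We use one copy for each occurrence. Afterwards, every field is the path of at most one occurrence.

**4. Patterns.** Let the set $T$ of *tags* consist of all fields and all occurrences with empty path. In a given test, identify each occurrence with non-empty path with its field. The occurrences and inputs of the test are then distinct tags $t$, each carrying a literal $L_t$. For an input $f$, this literal is $f$.

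The *record* of an object $a$ of sort $A$ is
$$\mathrm{rec}(a)=\{(a,t)\mid t\in T\}\cup\{(x,f)\mid f\text{ a field of }A,\ x\in f(a)\}.$$
The *type* of a pair $(x,t)$ is $(A',t)$, where $A'$ is the sort of $x$. Types occurring in $\mathrm{rec}(a)$ lie in
$$Q_A=\{(A,t)\mid t\in T\}\cup\{(A',f)\mid A'\text{ earlier than }A,\ f\text{ a field of }A\}.$$
A *pattern* is a pair $(A,Q)$ with $Q\subseteq Q_A$. Its instance at $a\in A$ consists of the pairs in $\mathrm{rec}(a)$ whose type is in $Q$.

Each clause scheme of a test gives a *positive* pattern, whose instance at $a$ consists of the pairs $(x,t)$ such that the occurrence $t$ contributes $L_t(x)$ to the clause at $a$. Moreover, for every earlier sort $A$ and all tags $t,t'$ of the test with complementary literals, we form the *negative* pattern $(A,\{(A,t),(A,t')\})$. A clause set is satisfiable iff one can select a literal from each clause without selecting two complementary literals. Therefore:

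> **(∗)** A tuple $(X_f)_f$ is rejected iff some set $Y$ of pairs $(x,t)$ meets every instance of a positive pattern, includes no instance of a negative pattern as a subset, and contains $(x,f)$ whenever $x\in X_f$.

**The invariant.** We now construct the specification, together with a *standard* realization. At the same time, we assign *values* to the nodes of an arbitrary realization, by induction on depth.

Each type $\theta$ becomes *available* at some depth. At that depth and every greater depth $n$ it has a designated kind $V^n_\theta$, and distinct types have distinct designated kinds. We say that a kind $\kappa$ of depth $n$ *represents* a sort $A$ *with ports* $Q\subseteq Q_A$ if $V^{n-1}_\theta\in\mathrm{ch}(\kappa)$ for all $\theta\in Q$ and the following hold.

- **(S)** In every realization, each node $z$ of kind $\kappa$ has a value $a\in A$. For each $(x,t)\in\mathrm{rec}(a)$ of type $\theta\in Q$, it has a child of kind $V^{n-1}_\theta$ with value $x$.
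- **(C)** The standard nodes of kind $\kappa$ are nodes $\kappa[a]$, one for each $a\in A$. For $\theta\in Q$, the children of $\kappa[a]$ of kind $V^{n-1}_\theta$ are exactly the $V^{n-1}_\theta[x]$ with $(x,t)\in\mathrm{rec}(a)$ of type $\theta$.

The kind $V^n_{(A,t)}$ will always represent $A$, possibly without ports. A kind is *full* for $A$ if it represents $A$ with ports $Q_A$.

**Wrappers.** If $\theta$ is available at depth $n$, we let $V^{n+1}_\theta$ be a new plain kind with $\mathrm{ch}(V^{n+1}_\theta)=\{V^n_\theta\}$. We call its nodes *wrappers*. In any realization, select one child of each wrapper as its *key*, and give the wrapper the value of its key. The standard node $V^{n+1}_\theta[x]$ has the single child $V^n_\theta[x]$.

**Lifting.** Let $\kappa$, of depth $n\ge1$, represent $A$ with ports $Q$, and suppose that it is not a kind of wrappers. For $Q'\subseteq Q$, let $\kappa'=\mathrm{Lift}(\kappa,Q')$ be a new tested kind of depth $n+1$. Its child kinds are $\kappa$, with sign 1, and the wrapper kinds $V^n_\theta$ for $\theta\in Q'$, with sign 0. It pins to 1 all kinds in $\mathrm{ch}(\kappa)$ other than the $V^{n-1}_\theta$ with $\theta\in Q'$.

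*Claim.* The kind $\kappa'$ represents $A$ with ports $Q'$. Moreover, each node of kind $\kappa'$ has a child of kind $\kappa$ with the same value, and $\kappa[a]$ is the only child of $\kappa'[a]$ of kind $\kappa$.

For (S), let $z$ have kind $\kappa'$. Give colour 1 to the nodes of pinned kinds and to the keys of the wrapper children of $z$, and colour 0 to all other nodes. No wrapper child of $z$ is violated, so a child $y$ of kind $\kappa$ is. Thus, for $\theta\in Q'$, every child of $y$ of kind $V^{n-1}_\theta$ is the key of a child of $z$, which must have kind $V^n_\theta$. Give $z$ the value of $y$. Then (S) for $z$ follows from (S) for $y$.

For (C), let the children of $\kappa'[a]$ be $\kappa[a]$ and the $V^n_\theta[x]$ with $(x,t)\in\mathrm{rec}(a)$ of type $\theta\in Q'$. Take a colouring that respects the pins. If one of the corresponding nodes $V^{n-1}_\theta[x]$ has colour 0, its wrapper is violated. Otherwise $\kappa[a]$ is violated. This proves the claim.

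**The initial sort.** For $t\in T$, let the $V^0_{(\{\star\},t)}$ be distinct plain kinds of depth 0. A plain kind of depth 1 with exactly these child kinds is full for $\{\star\}$. All these nodes have value $\star$, and the standard realization has one node of each kind.

**Executing a test.** Consider the test that creates a sort $S$, and suppose that all earlier sorts $A$ have full kinds $F_A$. By lifting, we may assume that these have a common depth $n$. All types $(A,t)$ with $A$ earlier than $S$ are then available at depth $n-1$.

For each pattern $\rho=(A,Q)$ of the test, form fresh kinds $K'_\rho=\mathrm{Lift}(F_A,Q)$ and $K_\rho=\mathrm{Lift}(K'_\rho,Q)$. Let $N_0$ be a tested kind of depth $n+3$ with the following child kinds:

- each $K_\rho$, with sign 0 if $\rho$ is positive and sign 1 if $\rho$ is negative;
- each $V^{n+2}_{(A,f)}$, for $A$ earlier than $S$ and $f$ an input, with sign 0.

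It pins each $K'_\rho$ to the sign of $K_\rho$, and has no other pins. We show that $N_0$ represents $S$ with ports $Q_0=\{(A,f)\mid A\text{ earlier than }S,\ f\text{ a field of }S\}$.

For (S), let $z$ have kind $N_0$. For each input $f$, let $X_f$ be the set of values of the children of $z$ of the kinds $V^{n+2}_{(A,f)}$. Suppose that $(X_f)_f$ is rejected, and take $Y$ as in (∗). Colour the pinned nodes as prescribed, and give a node of kind $V^{n+1}_{(A,t)}$ with value $x$ colour 1 iff $(x,t)\in Y$.

By (S) for $K_\rho$, every node of kind $K_\rho$ then has a child of colour 1 if $\rho$ is positive, and a child of colour 0 if $\rho$ is negative. The key of every wrapper child of $z$ has colour 1. So no child of $z$ is violated, a contradiction. Hence $(X_f)_f$ is accepted, and we give $z$ as its value any minimal accepted tuple contained in it.

For (C), let $a=(X_f)_f\in S$. The children of $N_0[a]$ are all standard nodes of the kinds $K_\rho$, and the $V^{n+2}_{(A,f)}[x]$ with $x\in X_f\cap A$. Given a colouring that respects the pins, let $Y$ consist of the pairs $(x,t)$, of type $\theta$ say, such that $V^{n+1}_\theta[x]$ has colour 1. Since $a$ is accepted, $Y$ fails one of the three conditions in (∗). The child of $N_0[a]$ corresponding to the offending instance or input element is violated.

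**Completing the records.** It remains to make the types $(S,t)$ available and to obtain a full kind for $S$. Let $T=\{t_1,\dots,t_m\}$. For $i=1,\dots,m$ in turn, put
$$V^{n+2+i}_{(S,t_i)}:=N_{i-1},\qquad N_i:=\mathrm{Lift}(N_{i-1},Q_{i-1}),\qquad Q_i:=Q_{i-1}\cup\{(S,t_i)\}.$$
By the claim, $N_i$ represents $S$ with ports $Q_{i-1}$. The second part of the claim provides the additional port $(S,t_i)$. So $N_m$ is full for $S$.

We stop after the last test. Each test adds $O(|T|)$ depths, and each depth has polynomially many kinds, so the specification is computable in polynomial time. By (S) and (C), the kind $N_0$ of the last test is realizable iff the last sort is non-empty. ∎

### A.4 Proof of Theorem 6.2

Throughout, $D=\{1,\dots,N\}$ is a separated line, and all predicates introduced are fresh. Products and pullbacks are formed as in Example 5.3.

**Lemma A.1 (Non-membership).** *Let $\Pi$ be a finite set of paths from a sort $A$ into $D$. Then the set $\{(a,i)\in A\times D\mid i\notin\Pi(a)\}$ can be defined, using one call to $D$.*

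*Proof.* Execute the test with inputs $\mathsf{obj},\mathsf{pos}$ and the following rules:
$$\begin{aligned}
D\times D:&\quad \mathsf{Succ}\land[\mathsf{fst}]\mathsf{pos}\Rightarrow[\mathsf{snd}]P_>, &&\mathsf{Succ}\land[\mathsf{fst}]P_>\Rightarrow[\mathsf{snd}]P_>,\\
D\times D:&\quad \mathsf{Succ}\land[\mathsf{snd}]\mathsf{pos}\Rightarrow[\mathsf{fst}]P_<, &&\mathsf{Succ}\land[\mathsf{snd}]P_<\Rightarrow[\mathsf{fst}]P_<,\\
D:&\quad P_>\Rightarrow P_{\ne}, &&P_<\Rightarrow P_{\ne},\\
A:&\quad \mathsf{obj}\land\textstyle\bigwedge_{\pi\in\Pi}[\pi]P_{\ne}\Rightarrow\mathsf{ok}.
\end{aligned}$$
On input $(X,I)$, the predicate $P_{\ne}$ holds at those $j\in D$ that differ from some $i\in I\cap D$. So the objects of the new sort $C$ have the form $(\{a\},I)$ with $a\in A$ and $I\subseteq D$. Moreover, $(\{a\},\{i\})$ is accepted iff $i\notin\Pi(a)$. By monotonicity,
$$i\notin\Pi(a)\quad\text{iff}\quad(\{a\},I)\in C\text{ for some }I\subseteq\{i\}.$$
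The sort $C$ may also contain objects with $|I|=2$, which carry no information about $a$. We use separation to discard them.

Form the pullback $E$ of $A\times D$ and $C$ along $\mathsf{fst}$ and $\mathsf{obj}$. Its objects are the pairs $((a,i),(\{a\},I))$. A call to $D$ with the paths $\mathsf{fst}\,\mathsf{snd}$ and $\mathsf{snd}\,\mathsf{pos}$ defines the set $U\subseteq E$ of objects with $I\subseteq\{i\}$. The rule $E:\ U\Rightarrow[\mathsf{fst}]\mathsf{Res}$ then defines the required set $\mathsf{Res}$. ∎

**Lemma A.2 (Scanning).** *Let $A$ be a sort, let $U_\delta\subseteq A\times D$ be definable sets indexed by a finite alphabet $\Delta$, and let $\mathcal N$ be a nondeterministic finite automaton over $\Delta$. Then the set of all $a\in A$ such that $\mathcal N$ accepts some word $\delta_1\cdots\delta_N$ with $(a,i)\in U_{\delta_i}$ for all $i$ can be defined, using two calls to $D$.*

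*Proof.* Take the pullback of $A\times D$ with itself over $A$, and let $E$ be its product with $D\times D$. An object of $E$ has the form $(((a,i),(a,i')),(j,j'))$. Write $\mathsf{src}$ and $\mathsf{tgt}$ for the single-valued paths leading to $(a,i)$ and $(a,i')$.

Two calls to $D$ define the subsets of $E$ where $i=j$ and where $i'=j'$, respectively. Let $\mathsf{Step}$ be the set of objects in both that also satisfy $[\mathsf{snd}]\mathsf{Succ}$. Then $\mathsf{src}$ and $\mathsf{tgt}$ map $\mathsf{Step}$ onto exactly the pairs $(a,i),(a,i+1)$.

Introduce a predicate $R_s$ for each state $s$ of $\mathcal N$, with the rules
$$\begin{aligned}
A\times D:&\quad[\mathsf{snd}]\mathsf{First}\land U_\delta\Rightarrow R_{s'} &&(s\xrightarrow{\delta}s',\ s\text{ initial}),\\
E:&\quad\mathsf{Step}\land[\mathsf{src}]R_s\land[\mathsf{tgt}]U_\delta\Rightarrow[\mathsf{tgt}]R_{s'} &&(s\xrightarrow{\delta}s'),\\
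A\times D:&\quad[\mathsf{snd}]\mathsf{Last}\land R_s\Rightarrow[\mathsf{fst}]\mathsf{Res} &&(s\text{ accepting}).
\end{aligned}$$
By induction on $i$, the predicate $R_s$ holds at $(a,i)$ iff $\mathcal N$ can reach $s$ on some word $\delta_1\cdots\delta_i$ with $(a,l)\in U_{\delta_l}$ for all $l\le i$. So $\mathsf{Res}$ is the required set. ∎

*Proof of Theorem 6.2.* Execute the test with inputs $f_\gamma$, for $\gamma\in\Gamma$, and the rules
$$\begin{aligned}
D:&\quad f_\gamma\Rightarrow\mathsf{Cov},\qquad \mathsf{First}\land\mathsf{Cov}\Rightarrow\mathsf{Pre},\qquad\mathsf{Last}\land\mathsf{Pre}\Rightarrow\mathsf{ok},\\
D\times D:&\quad\mathsf{Succ}\land[\mathsf{fst}]\mathsf{Pre}\land[\mathsf{snd}]\mathsf{Cov}\Rightarrow[\mathsf{snd}]\mathsf{Pre}.
\end{aligned}$$
It accepts $(X_\gamma)_\gamma$ iff these sets cover $D$. The minimal accepted tuples are the partitions of $D$ into $\Gamma$-indexed, possibly empty, parts. So the new sort $W$ is $\Gamma^N$, and $f_\gamma(w)$ is the set of positions at which $w$ has the letter $\gamma$.

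Let $\Pi$ be a finite set of paths from a sort $A$ into $W$. For $\gamma\in\Gamma$, apply Lemma A.1 to the paths $\pi f_\delta$ with $\pi\in\Pi$ and $\delta\ne\gamma$. This defines
$$U^\Pi_\gamma=\{(a,i)\in A\times D\mid\text{all words in }\Pi(a)\text{ have }\gamma\text{ at position }i\}.$$

1. The set $\Pi(a)$ has at most one element iff for every $i$ there is $\gamma$ with $(a,i)\in U^\Pi_\gamma$. By Lemma A.2, applied to an automaton that accepts all words, the set of these $a$ can be defined. In total we have made $|\Gamma|+2$ calls to $D$.
2. For an automaton over $\Gamma$, take $A=W$, let $\Pi$ consist of the empty path, and apply Lemma A.2. For an automaton over $\Gamma\times\Gamma$, take $A=W\times W$ and apply Lemma A.2 to the sets $U^{\{\mathsf{fst}\}}_\gamma\cap U^{\{\mathsf{snd}\}}_\delta$.

Each call to $D$ made in Lemmas A.1 and A.2 involves two paths of length at most 3. The stated costs can be read off the rules. ∎

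### A.5 Proofs of the Main Results

*Proof of Theorem 6.3.* Membership is Theorem 3.3. Since TOWER is closed under complement, it suffices to prove that consistency is hard.

Let $D_0=\{\star\}$. Given the separated line $D_k$, let $D_{k+1}$ be the sort of binary words provided by Theorem 6.2, ordered numerically. The languages $0^*$ and $1^*$ and the increment relation are recognized by finite automata. So $D_{k+1}$ is a separated line, of length $\mathrm{tower}(k+1)$.

If $c_k$ bounds the cost of a call to $D_k$ with a path set of bounded size, then we can take $c_{k+1}=4c_k+O(1)$. Passing from $D_k$ to $D_{k+1}$ takes a bounded number of calls to $D_k$. Hence $D_k$ is constructed at cost $O(4^k)$.

Now take a problem in TOWER. It is decided by a deterministic one-tape Turing machine that, on input $u$, stays within $N=\mathrm{tower}(k)>|u|$ cells, where $k$ is computable from $u$ and elementary in $|u|$. Encode its configurations in the usual way as words in $\Gamma^N$, for a fixed alphabet $\Gamma$. The accepting configurations and the one-step relation are recognized by fixed finite automata. The initial configuration is recognized by an automaton of size $O(|u|)$.

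Apply Theorem 6.2 to $D_k$ and $\Gamma$. This gives a sort $W$ and definitions of the corresponding sets $\mathsf{Init},\mathsf{Acc}\subseteq W$ and $\mathsf{Next}\subseteq W\times W$. Finally, execute the test without inputs that has the rules
$$W:\ \mathsf{Init}\Rightarrow R,\qquad W\times W:\ \mathsf{Next}\land[\mathsf{fst}]R\Rightarrow[\mathsf{snd}]R,\qquad W:\ R\land\mathsf{Acc}\Rightarrow\mathsf{ok}.$$
The resulting sort contains the empty tuple if the machine accepts $u$, and is empty otherwise.

The program is computable in time polynomial in $2^k$ and $|u|$. Theorems 5.4 and 4.2 convert it, in polynomial time, into a formula in one variable that is KM-consistent iff the machine accepts $u$. The whole reduction is elementary. ∎

*Proof of Corollary 6.4.* The McKinsey condition on a finite frame can be checked in exponential time. So an elementary bound on frames would give an elementary decision procedure by exhaustive search, and the same holds for an elementary bound on derivations. Either contradicts Theorem 6.3. ∎

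*Proof of Theorem 6.5.* Put $q=2^m$. A frame validates $\mathrm{KM}_m$ iff, under every colouring with $q$ colours, every world has a monochrome successor. Theorem 3.3 and its proof carry over if Definition 3.2 quantifies over $q$-colourings of $B_n$, each of which is defined by $m$ formulae $\chi_Y$. For hardness, only Theorem 4.2 needs to be adapted.

Use labels $\mathsf{ref}_{\kappa,c}$ and chain worlds $e_{\kappa,c}$ for all $c<q$, and let the disjunction in $\mathsf{hlp}_\kappa$ range over all of these. In axiom (c), add under the box the further disjuncts $\Diamond\mathsf{ref}_{\kappa,c}\land\Diamond\neg\mathsf{ref}_{\kappa,c}$ for $2\le c<q$.

In passing from models to realizations, give colour $c\geq 2$ to the worlds two steps from $z$ that satisfy $\mathsf{ref}_{\kappa,c}$, and colour all other worlds as before. A monochrome successor of $z$ satisfies none of the new disjuncts, so the argument is unchanged.

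In the converse direction, give each tested node $z$ of kind $\kappa$ two further families of helpers:

- one seeing exactly $e_{\kappa,c}$ and $e_{\kappa,c'}$, for all $c\ne c'$;
- one seeing exactly $x$ and $e_{\kappa,c}$, for each successor $x$ of a child of $z$ and each $c\ge2$.

These satisfy the modified axiom (c). If no helper of $z$ is monochrome, then the $e_{\kappa,c}$ have distinct colours, so we may assume that $e_{\kappa,c}$ has colour $c$. All such $x$ then have colour 0 or 1, and we conclude as in Section A.2. ∎
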